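# Marital Sorting, Household Inequality and the Limits of Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of marital sorting and household inequality ask how couples would be matched if the sorting of one year were combined with the marginal distributions of another. We determine when this question has a consistent answer. A method is consistent if a change in sorting that raises (lowers) inequality under every wage schedule at one year's margins also does so at the other year's. Under a restriction on the size of the mass points, we prove that a consistent method exists only if the mass points occupy the same ranks in both years. The method must then hold the joint distribution of ranks fixed. Both statements hold up to exchanging the spouses or reversing both rankings, and neither assumes continuity or a functional form. Sorting can therefore be separated from skill prices in essentially one way, and it cannot be consistently separated from educational composition or employment. The result for employment persists when only positively sorted matchings are allowed. The theorem classifies the order isomorphisms between sets of bivariate distributions with given margins, and is a converse to Sklar's theorem.

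## 1. Introduction

Between 1976 and 2025 the share of married women in the United States working full time full year (FTFY) rose from 31.5 to 61.7 percent. Over the same period the rank correlation between the wages of dual-FTFY spouses rose from 0.28 to 0.42 (Fernández-Val, van Vuuren and Vella 2026, hereafter FVV). Education and skill prices also changed greatly. To say how much of the growth in household inequality is due to who marries whom, one must hold sorting fixed while the marginal distributions move. FVV study the wages of dual earners using ranks and the local Gaussian correlations of Chernozhukov, Fernández-Val and Luo (2025), and they distinguish structural, composition and selection effects. They also note that earnings are harder to analyze than wages, and that comparisons of sorting across different margins are contested. We ask whether a correct way of making such comparisons exists.

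The evidence on sorting is mixed, and so are the methods. Greenwood, Guner, Kocharkov and Santos (2014) report that educational sorting has strengthened, while Gihleb and Lang (2020) find no increase. Breen and Salazar (2011) and Eika, Mogstad and Zafar (2019) attribute little of the rise in inequality to changes in sorting. Chiappori, Costa Dias, Meghir and Zhang (2025) show that the measured trend depends on the index. Many counterfactuals hold odds ratios fixed, as in Mosteller (1968) and the model of Choo and Siow (2006). Galichon and Salanié (2022) allow other taste distributions, and Gualdani and Sinha (2023) show that conclusions about the trend rest on this choice. Naszódi and Mendonça (2023) instead hold fixed the index of Liu and Lu (2006) at each pair of thresholds. In statistics, Marshall (1996) and Genest and Nešlehová (2007) show that copula-based measures depend on the margins when there are mass points, and Geenens (2020) proposes odds ratios as the remedy. These papers examine particular constructions, which leaves open whether a better one is available.

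Our primary contribution is a theorem covering all constructions. A counterfactual method can be run forward or backward, so it yields two versions of the sorting effect. We require only that when one version has the same sign under every wage schedule, the other does too. Theorem 1 shows that this requirement forces the method to preserve ranks. It also forces the two populations to have their mass points at the same ranks. The margins may be discrete, continuous or mixed. We are not aware of an earlier result of this kind, either for finite tables or for continuous margins.

There are three implications. First, with continuous wages the rank approach used by FVV is essentially the only consistent one. Second, with three or more education groups and no dominant group, even a small change in composition rules out every consistent method. Third, the same is true of a change in employment rates, because non-earners form a mass point.

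Several tools are borrowed. The extremal copulas are from Nelsen (2006), and part of Lemma 4 is a special case of Tankov (2011). Recovering an order from its irreducible elements is familiar from work on the Bruhat order (Lascoux and Schützenberger 1996) and on the lattice completion of copulas (Nelsen and Úbeda Flores 2005). Our four symmetries correspond to the automorphisms of the Bruhat order on permutations (Waterhouse 1989). The proof of Theorem 2 adapts the idea that order isomorphisms of suitable non-simplicial cones are affine (Artstein-Avidan and Slomka 2012).

Two limits should be noted. The theorem shows that a method fails at some matchings, and does not measure the failure in any given data set. It also concerns methods whose inputs are a matching and the two sets of margins, so it does not conflict with identification results that use instruments.

Section 2 describes matchings and their link to inequality, and Section 3 states the theorem. Section 4 applies it. Section 5 examines its robustness, Section 6 describes the comparisons that remain available, and Section 7 concludes. The main proofs are in the appendix.

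## 2. Marital Sorting

### 2.1 Populations and Matchings

Each couple has real-valued types $(Y_w,Y_h)$, such as wages, earnings or years of schooling. A *population* is a pair of marginal distributions. A *matching* is a joint distribution with these margins.

Let $A$ consist of $0$, $1$ and all the numbers $\Pr(Y_w\le y)$ and $\Pr(Y_w<y)$. Define $B$ in the same way for husbands. These *rank sets* are closed subsets of $[0,1]$. Each mass point leaves a *gap* whose length is its probability. A gap is *interior* if both its endpoints lie in $(0,1)$. Write $A^\circ=A\cap(0,1)$ and $B^\circ=B\cap(0,1)$, and call a point $x=(u,v)\in A^\circ\times B^\circ$ a *cut*.

Let $C(u,v)$ be the share of couples whose wife is in the bottom $u$ and whose husband is in the bottom $v$. By Sklar's theorem (Nelsen 2006, Section 2.3), this identifies the matchings with the set $\mathcal C=\mathcal C(A,B)$ of functions on $A\times B$ that give nonnegative mass to every rectangle and satisfy
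$$C(u,0)=C(0,v)=0,\qquad C(u,1)=u,\qquad C(1,v)=v.$$
With continuous margins, $A=B=[0,1]$ and $C$ is the copula. The restriction of any copula to $A\times B$ is a matching.

Perfectly positive, random and perfectly negative sorting are
$$M(u,v)=\min\{u,v\},\qquad \Pi(u,v)=uv,\qquad W(u,v)=(u+v-1)^+ .$$
Every matching satisfies $W\le C\le M$. For $x=(u,v)$ and $y=(\tilde u,\tilde v)$ it also satisfies
$$C(y)\le C(x)+\delta(x,y),\qquad \delta(x,y):=(\tilde u-u)^++(\tilde v-v)^+. \tag{1}$$
A cut $x$ with $C(x)=t$ divides the couples into four *cells*, with masses
$$(t,\ u-t,\ v-t,\ 1-u-v+t). \tag{2}$$
The first and last are the *diagonal* cells.

### 2.2 Household Income Inequality

A *wage schedule* is a pair of bounded, positive, nondecreasing functions that convert the spouses' types into incomes. Household income is their sum. Fix an inequality index $I$ that rises strictly under every nontrivial mean-preserving spread, such as the Gini coefficient. The following fact is well known.

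**Lemma 1.** *For $C_1,C_2\in\mathcal C$, we have $I(C_1)\le I(C_2)$ under every wage schedule if and only if $C_1\le C_2$ pointwise.*

**Proof.** If $C_1\le C_2$, every bounded continuous supermodular function of the two incomes has a weakly larger mean under $C_2$ (Tchen 1980). Convex functions of the sum are supermodular, so $I(C_1)\le I(C_2)$. Conversely, fix a cut and pay each spouse 1 below it and 2 above it. Household income is 2, 3 or 4 with probabilities $t$, $u+v-2t$ and $1-u-v+t$. Hence $I$ is strictly increasing in $t=C(x)$. ∎

The pointwise order is the concordance order, which Anderson and Smith (2024) use to compare sorting at fixed margins.

## 3. Counterfactual Sorting Patterns

### 3.1 Decomposing Changes in Inequality

Consider two populations with sets of matchings $\mathcal C=\mathcal C(A,B)$ and $\mathcal C'=\mathcal C(A',B')$. A *method* is any pair of maps $T:\mathcal C\to\mathcal C'$ and $S:\mathcal C'\to\mathcal C$. The matching $TC$ is the one that would arise in the second population if couples sorted as in $C$, and $SC'$ is the reverse counterfactual. The maps may depend on the two populations in any way. They may not depend on the wage schedule, since the aim is to keep sorting and prices apart.

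If $C$ and $C'$ are observed, the effect of the change in sorting can be evaluated at either population:
$$\Delta=I(SC')-I(C),\qquad \Delta'=I(C')-I(TC).$$
We do not ask these numbers to be equal, or even to have the same sign in general. We ask for agreement only in unambiguous cases.

**Definition (Consistency).** A method is *consistent* if, for all $C$ and $C'$, $\Delta\ge0$ under every wage schedule exactly when $\Delta'\ge0$ under every wage schedule, and likewise with $\le$ in place of $\ge$.

By Lemma 1, consistency means
$$SC'\ge C\iff C'\ge TC,\qquad SC'\le C\iff C'\le TC .$$
Taking $C'=TC$, and then $C=SC'$, shows that $S=T^{-1}$. A method is therefore consistent if and only if $S=T^{-1}$ and $T$ is an *order isomorphism*, that is, a bijection with $C_1\le C_2\iff TC_1\le TC_2$.

### 3.2 The Consistent Methods

Four order isomorphisms are evident. The identity keeps ranks fixed. Exchanging the spouses sends $C$ to $(u,v)\mapsto C(v,u)$ on $B\times A$. Reversing both rankings sends $C$ to $(u,v)\mapsto u+v-1+C(1-u,1-v)$ on $(1-A)\times(1-B)$. The fourth does both. We call these the *symmetries*.

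The following condition is needed for only one of the two populations.

**Assumption 1 (No Dominant Type).** (1) Wives and husbands each have at least three types, so that $A^\circ$ and $B^\circ$ each have at least two points; (2) no interior gap of $A$ or $B$ is longer than $1/3$; and (3) the longest gap of $A$ and the longest gap of $B$ have total length less than one.

The assumption holds for continuous margins and for terciles or any finer quantile groups. It allows a large mass point at the bottom or the top.

**Theorem 1 (Rigidity of Sorting).** *Let $(A,B)$ satisfy Assumption 1 and let $(A',B')$ be arbitrary. Every order isomorphism from $\mathcal C(A,B)$ to $\mathcal C(A',B')$ is one of the four symmetries. In particular, a consistent method exists if and only if*
$$(A',B')\in\{(A,B),\ (B,A),\ (1-A,1-B),\ (1-B,1-A)\}.$$

The proof is in Appendix A. It first recovers the two-by-two tables in (2) from the order alone. It then shows that $T$ transforms each cut separately and preserves the layout of the cuts. Finally, matchings with an empty block force these separate transformations to be affine, which leaves no room for the margins to change.

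Sklar's theorem separates dependence from the margins as long as the rank sets stay the same. Theorem 1 says that, under Assumption 1, no other separation respects concordance.

## 4. Prices, Composition and Selection

### 4.1 Prices

A strictly increasing change in wages leaves the rank sets unchanged, and so does any change from one continuous population to another. Holding the copula fixed is then consistent. By Theorem 1 it is the only consistent method that does not interchange wives with husbands or the top with the bottom. This gives a foundation for measuring wage sorting through ranks, as FVV do.

### 4.2 Composition

Let types be education groups satisfying Assumption 1 in one year. Suppose the group shares change in any way other than by a symmetry. Then no method is consistent. The familiar methods fail in different ways.

First, holding odds ratios fixed gives a bijection between tables with no empty cells (Sinkhorn 1967). So does any structural model whose sorting parameters have a common range and are in one-to-one correspondence with such tables at each set of margins. Proposition 2 below extends Theorem 1 to this domain. Thus, in at least one direction, there are tables $C_1\le C_2$ with $TC_1>TC_2$ at some cut. If the method is continuous, a small perturbation makes $C_1<C_2$ at every cut. For the two-level wage schedule at the offending cut, the same change in sorting then strictly raises inequality at one year's margins and strictly lowers it at the other's. This happens simultaneously for every index $I$.

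Second, one can hold fixed a local parameter at each cut, such as the local Gaussian correlation. This rule is reversible and preserves the order. By Theorem 1 it must therefore, in at least one direction, turn some valid table into an array with a negative entry. No other choice of local parameter with these properties avoids this.

Third, one can break ties at random and regroup the resulting ranks. This always gives a valid table and preserves the order, so it cannot be reversible. For some data it reports no change in sorting in one direction and a change in the other.

### 4.3 Selection

Let a person's type be FTFY earnings, set to zero for those not working FTFY, and suppose positive earnings are continuously distributed. With employment rates $e_w$ and $e_h$,
$$A=\{0\}\cup[1-e_w,1],\qquad B=\{0\}\cup[1-e_h,1].$$
Assumption 1 holds when $e_w+e_h>1$. A consistent method between two such populations then exists only if the employment rates are unchanged or interchanged.

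FVV report $(e_w,e_h)=(0.315,0.838)$ in 1976 and $(0.617,0.849)$ in 2025. Hence there is no consistent way of separating sorting on FTFY earnings from the rise in employment between these years.

## 5. Robustness Checks

A method might be intended only for a subset of matchings. The argument of Section 3.1 shows that consistency then means an order isomorphism between the subsets. The proofs of the numbered results in this section are in Appendix B.

### 5.1 Including Only Positively Sorted Matchings

Call a matching *positively sorted* if $C\ge\Pi$. The conclusions on prices and selection do not depend on negatively sorted matchings.

**Theorem 2 (Positive Sorting).** *Let $A^\circ$ and $B^\circ$ be nondegenerate intervals and let $(A',B')$ be arbitrary. Every order isomorphism between the positively sorted matchings of the two populations is a symmetry.*

This covers the populations of Section 4.3 at all positive employment rates. For finite tables we obtain a weaker statement, about methods that must work for all margins.

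**Proposition 1.** *Fix $J\ge2$ types of wives and $K\ge2$ types of husbands. A consistent method exists between every two such populations if and only if $J=K=2$. The same holds if only positively sorted matchings are included.*

Thus two types, the usual setting for comparing indices, is the only finite case in which the problem can always be solved.

### 5.2 Including Only Tables without Empty Cells

**Proposition 2.** *Suppose both populations have finitely many types. Every order isomorphism between their tables with no empty cells extends to an order isomorphism from $\mathcal C$ to $\mathcal C'$. Under Assumption 1 it is therefore a symmetry.*

### 5.3 Approximate Consistency

Suppose Theorem 1 rules out a consistent method, and fix a Lipschitz constant for $T$ and $S$ in the supremum norm. Then there is an $\epsilon>0$ such that no method with this constant has both of the following properties:

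- $ST$ and $TS$ are within $\epsilon$ of the identity.
- $C_1\le C_2$ implies $TC_1\le TC_2+\epsilon$, and likewise for $S$.

Otherwise, since $\mathcal C$ and $\mathcal C'$ are compact, the Arzelà–Ascoli theorem would give a consistent method as $\epsilon\to0$.

### 5.4 The Role of Assumption 1

No part of Assumption 1 can be deleted.

For part (1), let $A=\{0,u,1\}$ and $B=[0,1]$. A matching is then a monotone path $v\mapsto(C(u,v),v-C(u,v))$ across the rectangle $[0,u]\times[0,1-u]$. Rescaling the rectangle changes $u$ and preserves the order.

For part (2), give both spouses the shares $(s,1-2s,s)$ with $1/4<s<2/7$. A table is determined by its four corner entries. These are nonnegative, any two in the same row or column sum to at most $s$, and all four sum to at least $m=4s-1<s/2$. For another such value $s'$, choose an increasing bijection $\phi:[0,s]\to[0,s']$ that maps $[0,m]$ linearly onto $[0,m']$ and satisfies $\phi(s-c)=s'-\phi(c)$. Applying $\phi$ to each corner is an order isomorphism. So the constant $1/3$ cannot be raised above $3/7$. We do not know its best value.

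For part (3), suppose the two lowest types have total mass at least one. Adding couples of these two types and renormalizing is an order isomorphism.

## 6. Measures of Sorting in the Presence of Mass Points

One can still make comparisons by giving up a single counterfactual. Suppose types are groupings of continuous latent ranks, and sorting is the copula of these ranks. For $y\in[0,1]^2$ define
$$C^+(y)=\min_{x\in A\times B}\{C(x)+\delta(x,y)\},\qquad C^-(y)=\max_{x\in A\times B}\{C(x)-\delta(y,x)\}.$$
These are the greatest and least copulas extending $C$, which are known from Carley (2002) and de Amo, Díaz Carrillo and Fernández-Sánchez (2012). They bound every extension by (1). The upper bound is attained by ordering tied wives by their husbands' types, and then tied husbands by their wives' ranks. Reversing these orderings gives the lower bound.

By Lemma 1, restricting $C^-$ and $C^+$ to $A'\times B'$ gives sharp bounds on counterfactual inequality for every index and schedule. The bounds also yield a comparison that is free of the base year:
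$$C^-\le C'\ \text{on }A'\times B'\iff C\le C'^+\ \text{on }A\times B. \tag{3}$$
Both sides say that $C(x)\le C'(y)+\delta(y,x)$ for all $x\in A\times B$ and $y\in A'\times B'$. By the triangle inequality for $\delta$, this is equivalent to $C^-\le C'^+$ everywhere. So (3) holds exactly when the data are compatible with a weak increase in latent sorting.

When both employment rates rise, $A\times B\subset A'\times B'$. The counterfactual at the earlier margins is then unique, and (3) reduces to $C\le C'$ on $A\times B$. This reading assumes that non-earners hold the lowest latent ranks.

## 7. Conclusion

We have characterized the methods that hold marital sorting fixed while the margins change without contradicting themselves about inequality. When no type is dominant, the only such method preserves ranks, up to symmetry, and it is available only when the mass points do not move.

Sorting can therefore be separated from prices. It cannot be consistently separated from educational composition or employment, whichever index or matching model is used to construct the counterfactual. A point decomposition in these settings should be reported together with its base year and method, or replaced by bounds.

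## Appendix A. Proof of Theorem 1

We begin with three lemmas that hold for all populations. For $q=(x,t)$, with $x$ a cut and $W(x)\le t\le M(x)$, let
$$U_q(y)=\min\{M(y),\,t+\delta(x,y)\},\qquad L_q(y)=\max\{W(y),\,t-\delta(y,x)\}.$$
Both are copulas with value $t$ at $x$ (Nelsen 2006, Theorem 3.2.3). By (1),
$$C\le U_q\iff C(x)\le t,\qquad C\ge L_q\iff C(x)\ge t. \tag{A1}$$

To cover Theorem 2 as well, let $N$ be either $W$ or $\Pi$, and put
$$\mathcal D=\{C\in\mathcal C:C\ge N\},\qquad \mathcal Q=\{(x,t):x\text{ is a cut},\ N(x)<t<M(x)\}.$$
Each point of $\mathcal Q$ has four positive cells, given by (2). For $q=(x,t)$ and $r=(y,s)$ in $\mathcal Q$, write $q\le r$ if $U_q\le U_r$. Since $s<M(y)$, (A1) gives
$$q\le r\iff t+\delta(x,y)\le s. \tag{A2}$$
Equivalently, in passing from $q$ to $r$ both diagonal cells weakly rise and the other two weakly fall. This is a partial order, so $q\mapsto U_q$ is injective. Primes refer to the second population.

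**Lemma 2.** *Let $T:\mathcal D\to\mathcal D'$ be an order isomorphism. There is an order isomorphism $\tau:\mathcal Q\to\mathcal Q'$, which is also a homeomorphism, such that $TU_q=U_{\tau q}$. If $\tau(x,t)=(x',t')$, then*
$$\operatorname{sign}\{TC(x')-t'\}=\operatorname{sign}\{C(x)-t\}\quad\text{for all }C\in\mathcal D. \tag{A3}$$

**Proof.** Call $C\ne M$ *irreducible* if it is not the greatest lower bound in $\mathcal D$ of two elements different from $C$. The map $T$ preserves this property.

*(a) Every irreducible $C$ equals $U_{(x,C(x))}$ for some cut $x$.*

Consider an open rectangle $R=(u_1,u_2)\times(v_1,v_2)$ with endpoints in $A$ and $B$. Call it an *inversion* if it contains a cut $(u,v)$ such that $C$ gives positive mass to both $[u_1,u]\times[v,v_2]$ and $[u,u_2]\times[v_1,v]$. Exchanging partners between equal masses of couples from these two blocks gives a matching $C_R\ge C$. It differs from $C$, but only at cuts in $R$.

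If two inversions $R$ and $\tilde R$ shared no cut, we would have $C=\min\{C_R,C_{\tilde R}\}$. So any two share a cut. The closures of the sets $(u_1,u_2)\cap A$ are thus pairwise intersecting closed intervals of $A$, and have a common point $u^*\in A$. Define $v^*\in B$ likewise.

The rectangle $(0,u^*)\times(0,1)$ is not an inversion. If it were, $u^*$ would be a limit from the left of points of $A$. By continuity of $C$, $(0,u_2)\times(0,1)$ would then be an inversion for some $u_2<u^*$, contrary to the choice of $u^*$. The same argument applies to $(u^*,1)\times(0,1)$ and to the two rectangles cut off by $v^*$. The whole square is an inversion because $C\ne M$, so $x^*=(u^*,v^*)$ is a cut.

The absence of these four inversions says that, at every cut,
$$C(u,v)=\min\{M(u,v),\,C(u^*,v)+(u-u^*)^+\},$$
$$C(u,v)=\min\{M(u,v),\,C(u,v^*)+(v-v^*)^+\}.$$
Substituting the second identity at $u=u^*$ into the first gives $C=U_{(x^*,C(x^*))}$. Also $C(x^*)<M(x^*)$, since $C\ne M$.

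*(b) $U_q$ is irreducible for every $q=(x,t)\in\mathcal Q$.*

Let $C_1,C_2\ge U_q$ both differ from $U_q$. By (A1), $s=\min_iC_i(x)>t$. It suffices to find $D\in\mathcal D$ below both with $D(x)>t$. If $N=W$, take $D=L_{(x,s)}$.

If $N=\Pi$, choose $\epsilon>0$ smaller than both diagonal cells of $q$. Let $L$ equal $M$ outside $[\epsilon,1-\epsilon]^2$, and on that square let
$$L(y)=\max\{\epsilon,\ \tilde u+\tilde v-1+\epsilon,\ s-\delta(y,x)\},\qquad y=(\tilde u,\tilde v).$$
This is a copula, since it places a rescaled lower extremal copula in a diagonal block of $M$. Outside the square $U_q=M$, and inside it $U_q$ is at least the first two terms of the maximum. Together with (1), this gives $L\le C_1,C_2$. The function $U_q-\Pi$ is continuous and positive on the square. Hence $D=(1-\theta)U_q+\theta L$ has the required properties for small $\theta>0$.

*(c) Construction of $\tau$.*

By (a) and (b), $TU_q=U_{(x',t')}$ with $t'<M(x')$. So $C(x)\le t\iff TC(x')\le t'$.

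The limit of a monotone sequence in $\mathcal D$ is its infimum or supremum, so $T$ preserves such limits. Moreover, $C(x)<t$ holds exactly when every sequence decreasing to $C$ is eventually below $U_q$. Indeed, if $C(x)\ge t$, the sequence $C+(M-C)/n$ never is. Strict inequalities are therefore preserved too, which proves (A3).

Taking $C=N$ shows that $\tau q:=(x',t')$ lies in $\mathcal Q'$. The same reasoning applies to $T^{-1}$, so $\tau$ is an order isomorphism.

*(d) Continuity.*

Let $q_n^\pm=(x,t\pm1/n)$ for large $n$. The sequences $\tau q_n^\pm$ are monotone and bounded in the order, so their cells converge to those of points $p^\pm\in\mathcal Q'$. Since $U_{p^\pm}=\lim TU_{q_n^\pm}=U_{\tau q}$, we have $p^\pm=\tau q$. By (A2), all points near $q$ lie between $q_n^-$ and $q_n^+$. The cells of their images lie between those of $\tau q_n^-$ and $\tau q_n^+$. Thus $\tau$ is continuous, and so is $\tau^{-1}$. ∎

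In the rest of this appendix $N=W$. By (A1) and (A3), we then also have $TL_q=L_{\tau q}$. We use *reflections*, which reverse the ranking of one spouse only. Reflecting husbands sends $C$ to $u-C(u,1-v)$ and $(u,v,t)$ to $(u,1-v,u-t)$. It reverses both orders and exchanges the roles of $U_q$ and $L_q$.

A rectangle whose corners are cuts divides the couples into a three-by-three table. Every nonnegative table with the right margins comes from a matching, namely random matching within its blocks. Call the table *hollow* if its center is zero and its other eight entries are positive.

**Lemma 3.** *Take such a rectangle with sides $a$ and $b$, one of its corners $x$, and $(x,t)\in\mathcal Q$. Let $c$ be the cell of $(x,t)$ diagonally opposite to the rectangle. If $a+b+c<1$, there is a hollow table with $C(x)=t$. Such a $t$ exists whenever $a+b<1$.*

**Proof.** By reflection, let $x=(u,v)$ be the lower left corner. Write the cells as $(q_1,q_2,q_3,q_4)$, so $c=q_1$. We have $a<q_3+q_4$, $b<q_2+q_4$ and $a+b<q_2+q_3+q_4$. Hence $(a-q_3)^++(b-q_2)^+<q_4$. Take $a_1$ slightly above $(a-q_3)^+$ and $b_1$ slightly above $(b-q_2)^+$. With wives in rows, the table
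$$\begin{pmatrix}q_1&b-b_1&q_2-b+b_1\\ a-a_1&0&a_1\\ q_3-a+a_1&b_1&q_4-a_1-b_1\end{pmatrix}$$
is hollow. If $a+b<1$, then $W(x)<1-a-b$, because $u+a<1$ and $v+b<1$. This gives the last claim. ∎

The *position* of two cuts $x=(u,v)$ and $y=(\tilde u,\tilde v)$ is the sign of $(\tilde u-u)(\tilde v-v)$. Call $(x,t)$ and $(y,s)$ in $\mathcal Q$ *close* if
$$\max\{u,\tilde u\}+\max\{v,\tilde v\}-1<t+s<\min\{u,\tilde u\}+\min\{v,\tilde v\}.$$
Closeness is an open condition and is unchanged by reflections. It holds automatically when the position is zero. For example, if $v=\tilde v$ and $u\le\tilde u$, add $0<t<u$ and $\tilde u+v-1<s<v$.

**Lemma 4.** *If $q,r\in\mathcal Q$ are incomparable and close, and their cuts have nonzero position, then the cuts of $\tau q$ and $\tau r$ have the same position.*

**Proof.** Let $q=(x,t)$ and $r=(y,s)$.

First we show that if the position is zero or negative, then $U_q$ and $U_r$ have a greatest lower bound. Say $u\le\tilde u$ and $v\ge\tilde v$. At a point $z=(z_1,z_2)$, their minimum is the least of
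$$g^0=z_1,\qquad g^1=t+\delta(x,z),\qquad g^2=s+\delta(y,z),\qquad g^3=z_2.$$
Each $g^i$ is a function of $z_1$ plus a function of $z_2$. As $i$ rises, increments in $z_1$ weakly fall and increments in $z_2$ weakly rise. Take $a<\tilde a$ and $b<\tilde b$, and let $i$ and $j$ attain the minimum at $(a,b)$ and $(\tilde a,\tilde b)$. Then
$$g^i(a,b)+g^j(\tilde a,\tilde b)\ \ge\ \begin{cases}g^i(a,\tilde b)+g^j(\tilde a,b)&\text{if }i\le j,\\ g^i(\tilde a,b)+g^j(a,\tilde b)&\text{if }i>j.\end{cases}$$
So $\min\{U_q,U_r\}$ gives nonnegative mass to rectangles and is a matching.

Next let $q$ and $r$ be incomparable and close, with $a=\tilde u-u>0$ and $b=\tilde v-v>0$. Suppose $U_q$ and $U_r$ had a greatest lower bound $G$. For any cut $z$, put $m=\min\{U_q(z),U_r(z)\}$. Then $L_{(z,m)}$ is a lower bound, so $G(z)=m$. In particular,
$$G(\tilde u,v)=\min\{v,\,t+a,\,s\},\qquad G(u,\tilde v)=\min\{u,\,t+b,\,s\}.$$
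Incomparability gives $t<s<t+a+b$, and closeness gives $t+s<u+v$. Also $t<\min\{u,v\}$ and $s<\min\{\tilde u,\tilde v\}$. In each of the nine cases, therefore,
$$G(\tilde u,v)+G(u,\tilde v)>t+s\ge G(x)+G(y).$$
This gives a rectangle negative mass, so $G$ does not exist.

It follows that $U_{\tau q}$ and $U_{\tau r}$ have no greatest lower bound. By the first part, their cuts have positive position. The case of negative position follows by reflection, using $L_q$, $L_r$ and least upper bounds. ∎

We turn to Theorem 1. The symmetries are clearly order isomorphisms. Given an order isomorphism $T$, we determine it in four steps.

**Step 1. $T$ acts on each cut separately.**

Let $f=(f_1,f_2)$ be the cut of $\tau(u,v,t)$. We show that $f$ does not depend on $t$.

The space $\mathcal Q$ is homeomorphic to $A^\circ\times B^\circ\times(0,1)$. Its connected components lie over products $E\times F$, where $E$ and $F$ are components of $A^\circ$ and $B^\circ$, each a point or an interval. The map $\tau$ sends components onto components of the same dimension. This settles the case in which $E$ and $F$ are both points.

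Otherwise, say $F$ is nondegenerate. By continuity we may take $v$ in the interior of $F$, and $u$ in the interior of $E$ if $E$ is nondegenerate. Fix $q=(u,v,t)$, and take $r=(\tilde u,v,s)\in\mathcal Q$ incomparable with $q$. Such a point exists by Assumption 1(1): take any $\tilde u\ne u$ in $A^\circ$ and $s=C(\tilde u,v)$, where $C$ is random within each cell of $q$.

For $q_1=(u,v_1,t_1)$ near $q$ with $v_1\ne v$, Lemma 4 shows that
$$\{f_1(r)-f_1(q_1)\}\{f_2(r)-f_2(q_1)\}$$
has the sign of $(\tilde u-u)(v-v_1)$. By continuity the product is zero when $v_1=v$. We have $f(q)\ne f(r)$, since points over the same cut are comparable. So there is exactly one $i$ with $f_i(q)=f_i(r)$. This $f_i$ is locally constant in $t$ at $q$, and it is not constant in $v$.

If $E$ is a point, the image component is two-dimensional, so one coordinate of $f$ is constant on the component. That coordinate is not $f_i$. Thus both coordinates are locally constant in $t$.

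If $E$ is nondegenerate, take $r=(u+\epsilon,v,t+\epsilon/2)$ with $\epsilon$ small. Apply the same argument with the spouses exchanged to $\tilde r=(u,v+\epsilon,t+\epsilon/2)$, obtaining an index $j$. The points $r$ and $\tilde r$ are incomparable and close. By Lemma 4, $f(r)$ and $f(\tilde r)$ differ in both coordinates, so $i\ne j$. Again both coordinates are locally constant in $t$.

We may thus write $\tau(x,t)=(\xi(x),\phi_x(t))$. The map $\xi$ is injective, because $(x,\Pi(x))$ and $(y,\Pi(y))$ are incomparable for $x\ne y$. Since $\tau$ is bijective, $\xi$ is a bijection between the cuts, and $\phi_x$ is an increasing bijection from $(W(x),M(x))$ to $(W(\xi x),M(\xi x))$. Extend $\phi_x$ to the endpoints. Then (A3) gives
$$TC(\xi x)=\phi_x(C(x)). \tag{A4}$$

**Step 2. Up to a symmetry, $\xi$ preserves both rankings.**

Call two distinct points of $A^\circ$, or of $B^\circ$, a *link* if they are at most $1/3$ apart. By Assumption 1(2), any two points of $A^\circ$ are joined by a finite monotone chain of links, and similarly for $B^\circ$. A *small rectangle* is a product of two links.

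We first show that $\xi$ preserves the position of cuts $x$ and $y$ when it is nonzero and $\|x-y\|_1<1$. By reflection, say $x<y$ in both coordinates. Lemma 3 gives a hollow table on the rectangle between them. Its values $t=C(x)$ and $s=C(y)$ satisfy $t<s<t+\delta(x,y)$ and
$$\tilde u+\tilde v-1<t+s=C(u,\tilde v)+C(\tilde u,v)<u+v.$$
So Lemma 4 applies. The same conclusion holds for $\xi^{-1}$.

Next let $x=(u,v)$ and $y=(u,v+b)$ be the ends of a side of a small rectangle. Since $\max\{u,1-u\}>b$ and $1-v>b$, some $(x,t)\in\mathcal Q$ has its second or fourth cell larger than $b$. It is comparable with $(y,t+b)\in\mathcal Q$ or with $(y,t)\in\mathcal Q$, respectively. So there are comparable points over $\xi x$ and $\xi y$. Let $d$ be the difference of their cells. Then $d_1d_4\ge0$, $d_2d_3\ge0$, and
$$\|\xi x-\xi y\|_1=\max\{|d_1-d_4|,\ |d_2-d_3|\}<1.$$
The preceding paragraph, applied to $\xi^{-1}$, shows that $\xi x$ and $\xi y$ have position zero. The other sides are treated in the same way.

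Thus the corners of a small rectangle go to the corners of a rectangle, and the increasing diagonal goes to the increasing diagonal. Exactly one symmetry restores the original arrangement of the corners. It is determined by the direction of the image of any one oriented side.

Any two small rectangles are joined by a chain of small rectangles in which neighbors share a side. One symmetry therefore works for all of them. After composing $T$ with it,
$$\xi(u,v)=(\xi_1(u),\xi_2(v)),$$
with $\xi_1$ and $\xi_2$ increasing bijections.

**Step 3. The maps $\phi_x$ are affine, with a common slope.**

Take a small rectangle with sides $a$ and $b$. Write $t_{00},t_{01},t_{10},t_{11}$ for the values of a matching at its corners. The center of its table is $t_{00}+t_{11}-t_{01}-t_{10}$, and the four edge entries are
$$t_{01}-t_{00},\quad t_{10}-t_{00},\quad a-t_{11}+t_{01},\quad b-t_{11}+t_{10}.$$
By (A4), the corresponding maps $\phi_{ij}$ carry the feasible quadruples bijectively onto those of the image rectangle.

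A hollow table has a hollow image, for the following reasons. The corner entries of the image are positive because $\tau$ maps into $\mathcal Q'$. A small increase in $t_{00}$ alone, or in $t_{11}$ alone, is feasible. It must be feasible in the image, so the edge entries there are positive. No decrease in $t_{00}$ alone is feasible, so the center of the image is zero.

Near any hollow table we therefore have
$$\phi_{00}(t_{00})+\phi_{11}(t_{11})=\phi_{01}(t_{01})+\phi_{10}(t_{10})\quad\text{whenever}\quad t_{00}+t_{11}=t_{01}+t_{10}.$$
Adding a small $h$ to both $t_{00}$ and $t_{01}$ gives
$$\phi_{00}(t_{00}+h)-\phi_{00}(t_{00})=\phi_{01}(t_{01}+h)-\phi_{01}(t_{01}).$$
The values $t_{00}$ and $t_{01}$ can be varied independently, so this increment depends only on $h$. By continuity both functions are locally affine with the same slope. The same holds for all four.

By Lemma 3, $\phi_x$ is thus affine near $t$ if some small rectangle at $x$ has $a+b+c<1$. It is enough that $c<1/3$. Call $u$ *extreme* if it is the least or greatest point of $A^\circ$, and similarly for $v$. Reflecting or transposing both populations, we have three cases.

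- *Neither $u$ nor $v$ is extreme.* There are small rectangles in all four directions from $x$, and some cell is at most $1/4$.

- *$u=\min A^\circ$ and $v$ is not extreme.* Two directions are available, and their opposite cells sum to $u$. Choose one with $c\le u/2$. If $u<2/3$, then $c<1/3$. Otherwise $a+b+c<(1-u)+1/3+u/2\le1$.

- *$u=\min A^\circ$ and $v=\min B^\circ$.* By Assumption 1(3), $u+v<1$, so we may take $u<1/2$. Only $t\ge1/3$ needs attention. Take a link $v<\tilde v$ and put $y=(u,\tilde v)$. Then $W(y)<1/3\le t<M(y)$. By (A2), $(y,t_2)\le(x,t_1)$ if and only if $t_2\le t_1$, and the same rule holds over $\xi y$ and $\xi x$. Hence $\phi_x=\phi_y$ near $t$. For a small rectangle with side $xy$, the opposite cell at $y$ is $u-t<1/6$. So $\phi_y$ is affine near $t$.

Each $\phi_x$ is therefore locally affine, and so affine. Every small rectangle admits a hollow table, so its four corners have the same slope. Hence all the $\phi_x$ have a common slope $\lambda>0$.

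**Step 4. $T$ is the identity.**

Extend $\xi_1$ and $\xi_2$ by fixing $0$ and $1$. By Assumption 1(3), any given cut belongs to a finite grid in $A\times B$ whose blocks all have sides with $a+b<1$. Let $a'$ and $b'$ be the sides of the image block. By Step 3,
$$\text{mass of the image block under }TC=\lambda\times\text{mass of the block under }C+\nu,$$
where $\nu$ depends on the block but not on $C$. Minimizing over $C$ gives $\nu=(a'+b'-1)^+\ge0$. The numbers $\nu$ sum to $1-\lambda$.

Suppose $\nu>0$ for some block. Summing along its row and its column gives
$$\nu=a'+b'-1\le\lambda(a+b)+(1-\lambda)+\nu-1<\nu,$$
a contradiction. So every $\nu$ is zero and $\lambda=1$. Hence $\xi x=x$ and $TC(x)=C(x)$ at every cut. ∎

## Appendix B. Proofs for Section 5

**Proof of Theorem 2.** Apply Lemma 2 with $N=\Pi$. Since $\mathcal Q$ is connected and three-dimensional, $A'^\circ$ and $B'^\circ$ are nondegenerate intervals. By invariance of domain, $\tau$ maps the interior $\Omega$ of $\mathcal Q$ onto the interior $\Omega'$ of $\mathcal Q'$. The set $\Omega$ is connected and dense in $\mathcal Q$.

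Identify each point with its cells $(q_1,q_2,q_3,q_4)$, which sum to one. The order is given by the cone
$$\mathcal K=\Big\{d:\ \sum_id_i=0,\quad d_1,d_4\ge0\ge d_2,d_3\Big\}.$$
This cone has four two-dimensional faces, with the $i$th given by $d_i=0$. For $q\le r$ in a small ball of $\Omega$, the order interval between them is $(q+\mathcal K)\cap(r-\mathcal K)$. Its dimension is that of the smallest face of $\mathcal K$ containing $r-q$, and $\tau$ preserves this dimension.

The pairs in the ball with $r-q$ in the relative interior of face $i$ form a convex set. By continuity, $\tau r-\tau q$ lies in the relative interior of a single face $\sigma(i)$ for all these pairs. Two nearby points with the same $i$th cell can be paired in this way with a common $r$. So locally
$$(\tau q)_{\sigma(i)}=\psi_i(q_i)$$
for continuous functions $\psi_i$.

Differences in the interior of $\mathcal K$ go to differences in its interior, so no $\psi_i$ is constant. A nonconstant function of one cell cannot be a function of another, so $\sigma$ is a permutation. Locally, $\sum_i\psi_i(q_i)=1$ whenever $\sum_iq_i=1$. The increment argument of Step 3 gives $\psi_i(s)=\lambda s+c_i$ with $\lambda\ne0$. Since $\Omega$ is connected, one affine formula holds throughout.

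Because $\tau$ preserves the order, $\sigma$ maps $\{1,4\}$ to itself if $\lambda>0$ and to $\{2,3\}$ if $\lambda<0$. The boundaries of $\Omega$ and $\Omega'$ each consist of planar pieces and a piece of the quadric $q_1q_4=q_2q_3$, which is the graph of $\Pi$. An affine bijection must map the curved piece into the curved piece. Hence
$$\lambda(c_4q_1+c_1q_4-c_3q_2-c_2q_3)+c_1c_4-c_2c_3=0$$
on a nonplanar surface, and so on the whole hyperplane $\sum_iq_i=1$. This forces $c_1=c_4=-c_2=-c_3$ and then $\lambda c_1=0$. Thus all $c_i$ are zero and $\lambda=1$.

So $\tau$ permutes the diagonal cells among themselves and the other two cells among themselves. These permutations are the four symmetries. By (A3), $T$ is the corresponding symmetry. ∎

**Proof of Proposition 1.** If $J=K=2$, the matchings form a closed interval, as do the positively sorted matchings. Any increasing bijection is then consistent.

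Otherwise, say $K\ge3$. We give one population in which $M$ is not the least upper bound of two other matchings, and one in which it is.

In the first, let $u^*=\max A^\circ\le v^*=\min B^\circ$ and $x^*=(u^*,v^*)$. Then $C\ne M$ if and only if $C(x^*)<u^*$. Two matchings other than $M$ have the upper bound $U_{(x^*,t)}\ne M$, where $t$ is the larger of their values at $x^*$.

In the second, let $v_1<u<v_2$, with $u\in A^\circ\setminus B$ and $v_1,v_2\in B^\circ$. The matching $U_{(u,v_1,v_1-\epsilon)}$ differs from $M$ only at cuts with $v<u+\epsilon$. The matching $U_{(u,v_2,u-\epsilon)}$ differs from $M$ only at cuts with $v>u-\epsilon$. For small $\epsilon$ both are positively sorted and no cut meets both conditions, so their maximum is $M$.

The two populations are therefore not order isomorphic on either domain. ∎

**Proof of Proposition 2.** Use the values at the cuts as coordinates. The tables without empty cells form open convex sets $O$ and $O'$, ordered coordinatewise.

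Two distinct points differ in exactly one coordinate if and only if they are comparable and the points between them form a chain. So $T$ preserves this relation in both directions. It therefore maps each maximal axis-parallel segment increasingly onto another, and is continuous along it.

The four corners of an axis-parallel rectangle in $O$ go to a quadrilateral whose sides are axis-parallel and whose diagonals are not. Such a quadrilateral is again a rectangle. Hence, within any box in $O$, changing the coordinate $x$ changes a single coordinate $\xi(x)$ of the image, by an amount that does not depend on the other coordinates. The map $\xi$ is injective, and the same argument for $T^{-1}$ shows that it is bijective.

Since $O$ and its slices $\{C\in O:C(x)=t\}$ are connected, (A4) holds throughout $O$ with one map $\xi$. Each $\phi_x$ is an increasing homeomorphism from $(W(x),M(x))$ to $(W(\xi x),M(\xi x))$. Extending these maps to the endpoints gives an order isomorphism between the closures of $O$ and $O'$, which are $\mathcal C$ and $\mathcal C'$. ∎
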